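\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\main}{\mathrm{main}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}

\title{Descent in the tower of jet schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
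\maketitle

\begin{abstract}
For a complex variety $X$ and $m<n$, we study which properties of the jet
scheme $X_n$ pass to $X_m$. We show that irreducibility does not, in contrast
with the case of local complete intersections: there is a Gorenstein fivefold
with an isolated rational singularity for which $X_2$ is irreducible and $X_1$
is reducible. We prove that integrality does pass from $X_n$ to $X_m$, for every
variety. So does the property of being normal, $\QQ$-factorial,
$\QQ$-Gorenstein, terminal, canonical, log terminal or log canonical, or of
having rational singularities. We also determine the singular locus of an
integral jet scheme and the class group of a normal one.
\end{abstract}

\section{Introduction}

The jet schemes of a variety $X$ form a tower
$\cdots\to X_2\to X_1\to X_0=X$, whose limit is the space of arcs studied by
Nash \cite{N}. When $X$ is locally a complete intersection, Musta\c{t}\u{a}
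\cite{Mu} proved that all the $X_m$ are irreducible exactly when $X$ has
rational singularities. He also proved that for local complete intersections
the tower is monotone: if $X_{m+1}$ is irreducible, then so is $X_m$
\cite[Proposition 1.6]{Mu}. This rests on a count of equations, which shows
that every component of $X_m$ has dimension at least $(m+1)\dim X$.

For other varieties the count is not available, and smaller components do
occur. They appear for determinantal varieties \cite{KoS}, \cite{Y}, \cite{D}
and for closures of nilpotent orbits \cite{MY}. The general results that we know
of compare a jet scheme with the bottom of the tower. Ishii \cite{I} showed that
many properties pass from $X_n$ to $X$, among them irreducibility, normality,
$\QQ$-factoriality and the singularity conditions of the minimal model program.
Here one can use the fact that $X$ is a retract of $X_n$. For $0<m<n$ the map
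$X_n\to X_m$ need not even be dominant. To our knowledge the following problem
has remained open: \emph{for an arbitrary variety, do irreducibility and these
other properties pass from $X_n$ to $X_m$?}

In this article we show that the answer is negative for irreducibility and
positive for the other properties just listed.

In Theorem \ref{ex} we construct a Gorenstein fivefold $X\subset\A^9$ with an
isolated rational singularity such that, for $m\geq1$, the scheme $X_m$ is
irreducible if and only if $m=2$. It is a branched cover of the variety of
$3\times3$ matrices of rank at most one.

Such an example requires nilpotents in $X_2$. Indeed, we prove that if $X$ is
affine and $X_n$ is integral, then $X_n$ is a flat degeneration of
$X_a\times X_b$ whenever $a+b+1=n$ (Proposition \ref{flat}). We deduce in
Theorem \ref{descent} that all the lower jet schemes are integral, and that
they inherit from $X_n$ the usual conditions on singularities. These include the
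Cohen--Macaulay and Gorenstein conditions, which are not treated in \cite{I}
even for $m=0$.

To control divisors on $X_m$ we need to know its singular locus. For local
complete intersections, $\Sing X_m$ was known to be the preimage of $\Sing X$
when $m=1$ \cite[Proposition 4.12]{Mu}, and when $X_m$ has the expected
dimension, where the Jacobian criterion applies (compare \cite{EMY}). For
arbitrary varieties the equality fails \cite{MY}. We prove that it always holds
along the main component (Proposition \ref{sing}), and that it holds at every
order for every local complete intersection (Corollary \ref{lci}).

The degeneration is obtained by letting two fat points of the line collide. This
construction underlies the factorization spaces of Beilinson and Drinfeld
\cite{BD} and the fusion products of Feigin and Loktev \cite{FL}. For $n=1$ it
is closely related to the tangent star cones of \cite{SUV}. In the
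counterexample we invert a leading coefficient to reduce the number of
equations, and then use that number to show that a stratum is not a component.
Both devices are used for toric surfaces in \cite[Section 4]{Mo}.

Section 2 fixes notation and introduces the families of colliding points.
Section 3 contains the counterexample. Section 4 contains the descent theorem,
two corollaries, and the questions that we leave open.

\section{Jet schemes and colliding points}

\subsection{Jet schemes}

We work over $\CC$. A variety is an integral separated scheme of finite type,
and points are closed points. Let $X$ be a variety of dimension $d$. Its $m$-th
jet scheme is defined by
$$X_m(R)=X\bigl(R[t]/(t^{m+1})\bigr)$$
for $\CC$-algebras $R$; see \cite{EM}. We write $\pi_m:X_m\to X$ for the
projection and $\sigma_m:X\to X_m$ for the section given by constant jets. If
$U\subset X$ is open, then $U_m=\pi_m^{-1}(U)$.

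The map $(X_\reg)_m\to X_\reg$ is a Zariski locally trivial fibration with fiber
$\A^{md}$, and by \cite[Section 2]{I}
\begin{equation}\label{omega}
\omega_{(X_\reg)_m}\simeq\pi_m^*\,\omega_{X_\reg}^{\otimes(m+1)}.
\end{equation}
The closure of $(X_\reg)_m$, with its reduced structure, is the \emph{main
component} $X_m^\main$. It has dimension $(m+1)d$ and contains $\sigma_m(X)$.
Every other irreducible component of $X_m$ lies in $\pi_m^{-1}(\Sing X)$.

The group $\CC^*$ acts on $X_m$ by $\gamma(t)\mapsto\gamma(\lambda t)$. This
action extends to a morphism $\A^1\times X_m\to X_m$ sending $(0,\gamma)$ to
$\sigma_m(\pi_m(\gamma))$. Hence:

\begin{lem}\label{const}
A nonempty closed $\CC^*$-stable subset of $X_m$ contains a constant jet. In
particular $X_m$ is connected.
\end{lem}

\subsection{Colliding points}

Assume that $X\subset\A^e$ is affine, with ideal $(f_1,\ldots,f_r)$. Let
$q\in\CC[\varepsilon][t]$ be monic of degree $n+1$ in $t$. We identify
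$\A^{e(n+1)}$ with the space of $e$-tuples $x(t)$ of polynomials of degree at
most $n$, and we set
$$H(q)=\bigl\{(\varepsilon,x(t))\in\A^1\times\A^{e(n+1)}\ ;\
f_i(x(t))\equiv0 \bmod q,\ i=1,\ldots,r\bigr\}.$$
Its equations are the coefficients of the remainders of the $f_i(x(t))$ modulo
$q$. For a $\CC[\varepsilon]$-algebra $R$ we have $H(q)(R)=X(R[t]/(q))$.

Let $H(q)^\circ$ be the locus where the morphism $\Spec R[t]/(q)\to X$ factors
through $X_\reg$. It is open, because $R[t]/(q)$ is finite over $R$. By the
infinitesimal lifting criterion it is smooth over $\A^1$. Its relative dimension
is $(n+1)d$, since a relative tangent space is the space of sections of a vector
bundle of rank $d$ on a scheme of length $n+1$.

For $a,b\geq0$ with $a+b+1=n$, we put
$$\cX=\cX^{a,b}:=H\bigl(t^{a+1}(t-\varepsilon)^{b+1}\bigr).$$
The fiber $\cX_0$ over $\varepsilon=0$ is the scheme $X_n$. By the Chinese
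remainder theorem, Taylor expansion at $t=0$ and at $t=\varepsilon$ gives an
isomorphism of schemes
\begin{equation}\label{prod}
\cX\setminus\cX_0\simeq X_a\times X_b\times\CC^*.
\end{equation}
For $p\in X$, the constant polynomial $x(t)=p$ defines a section
$s_p:\A^1\to\cX$. It satisfies
\begin{equation}\label{section}
s_p(0)=\sigma_n(p),\qquad
s_p(\varepsilon)=(\sigma_a(p),\sigma_b(p),\varepsilon)
\quad\text{for }\varepsilon\neq0.
\end{equation}

\begin{lem}\label{meet}
Let $W\subset X_a$ be nonempty, closed and $\CC^*$-stable. Then the closure of
$W\times(X_\reg)_b\times\CC^*$ in $\cX$ meets $\cX_0$. The same holds with the
two factors exchanged.
\end{lem}

\begin{proof}
By Lemma \ref{const}, $W$ contains some $\sigma_a(p)$. Since
$\sigma_b(p)\in X_b^\main$, the closure contains $s_p(\CC^*)$ by
\eqref{section}. It therefore contains $s_p(0)$.
\end{proof}

The next inequality is proved for local complete intersections in
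\cite[Proposition 1.6]{Mu}.

\begin{prop}\label{dim}
Let $X$ be a variety of dimension $d$ and let $Z\subset X$ be closed and
nonempty. For $m<n$,
$$\dim\pi_n^{-1}(Z)\geq\dim\pi_m^{-1}(Z)+(n-m)d.$$
In particular, if $X_n$ is irreducible, then
$\dim\pi_m^{-1}(\Sing X)<(m+1)d$ for all $m\leq n$.
\end{prop}

\begin{proof}
We may assume that $X$ is affine. Take $a=m$ and $b=n-m-1$, and let $W$ be an
irreducible component of $\pi_m^{-1}(Z)$. It is stable under the connected group
$\CC^*$. The closure $\mathcal W$ of $W\times(X_\reg)_b\times\CC^*$ in $\cX$ is
irreducible of dimension $\dim W+(n-m)d+1$. By Lemma \ref{meet} it meets
$\{\varepsilon=0\}$, so the intersection has dimension $\dim W+(n-m)d$. The
closed condition $x(0)\in Z$ holds on $\mathcal W$, so this intersection lies in
$\pi_n^{-1}(Z)$.

If $X_n$ is irreducible, then $\pi_n^{-1}(\Sing X)$ is a proper closed subset of
$X_n^\main$. This gives the last assertion.
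\end{proof}

\section{Jet schemes of a Gorenstein fivefold}

By Proposition \ref{dim}, only a component of dimension less than $(m+1)d$ can
make $X_m$ reducible when $X_{m+1}$ is irreducible. We now produce one.

Let $\Mat$ be the space of $3\times3$ matrices, and let $S\subset\Mat$ be the
variety of matrices of rank at most one. It is the cone over the Segre variety
$\Sigma=\PP^2\times\PP^2\subset\PP^8$. Its ideal is generated by the $2\times2$
minors, that is, by the entries of the adjugate $\adj(y)$. The ring $\cO(S)$ is
Gorenstein of dimension $5$, with $a$-invariant $-3$.

Choose linearly independent linear forms $\ell_1,\ldots,\ell_5$ on $\Mat$, with
common kernel $L\simeq\CC^4$, such that:
\begin{enumerate}
\item[(G1)] at each point of $\Sigma$, those hyperplanes $\{\ell_i=0\}$ which
contain the point have local equations with independent differentials on
$\Sigma$;
\item[(G2)] $L$ contains an invertible matrix.
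\end{enumerate}
General forms satisfy both conditions, the first by Bertini's theorem. Since
$\dim\Sigma=4$, condition (G1) implies that $L\cap S=\{0\}$. We set
$$A=\{(y,v)\in\Mat\times\A^5\ ;\ \ell_i(y)=v_i^2,\ i=1,\ldots,5\},
\qquad X=A\cap(S\times\A^5).$$
A splitting of $(\ell_1,\ldots,\ell_5):\Mat\to\CC^5$ identifies $A$ with
$L\times\A^5\simeq\A^9$.

\begin{lem}\label{X}
The scheme $X$ is a normal Gorenstein variety of dimension $5$. Its only
singular point is the origin, which is a rational singularity.
\end{lem}

\begin{proof}
The $v_i^2-\ell_i(y)$ are monic in distinct variables, so they form a regular
sequence in $\cO(S)[v_1,\ldots,v_5]$. Thus $X$ is Gorenstein of pure dimension
$5$.

Let $(y,v)\in X\setminus\{0\}$. Then $y\neq0$, so $S$ is smooth at $y$. In a
linear relation among the forms $d\ell_i-2v_i\,dv_i$ on $T_yS\times\CC^5$, only
indices with $v_i=0$ can occur. For these indices $\ell_i(y)=0$, so the relation
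is trivial by (G1). Hence $X$ is smooth outside the origin. The minors vanish to
order at least two at the origin, so $T_0X=T_0A$ has dimension $9$ and the
origin is singular.

By Serre's criterion $X$ is normal. The ring $\cO(X)$ is positively graded by
$\deg y=2$ and $\deg v=1$, so $X$ is connected, hence a variety. For this
grading the $a$-invariant is $-6-5+10=-1$. An isolated normal graded
Cohen--Macaulay singularity with negative $a$-invariant is rational
\cite{Fl}, \cite{W}.
\end{proof}

We write a jet of $A$ as $y(t)=\sum y^{(j)}t^j$, $v(t)=\sum v^{(j)}t^j$.

\begin{prop}\label{one}
The scheme $X_1$ has two irreducible components, of dimensions $10$ and $9$.
\end{prop}

\begin{proof}
As a set, $X_1$ is the union of $X_1^\main$, of dimension $10$, and of
$$\pi_1^{-1}(0)=T_0A=\{(y^{(1)},v^{(1)})\ ;\ y^{(1)}\in L\}\simeq\A^9.$$
For a jet centered outside the origin we have $y^{(0)}=\alpha\beta^{T}$, with
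nonzero column vectors $\alpha,\beta$. The matrix $y^{(1)}$ is tangent to $S$ at
$y^{(0)}$, so it has the form $\alpha'\beta^T+\alpha\beta'^T$ and has rank at
most two. Therefore $\det y^{(1)}$ vanishes on $X_1^\main$. By (G2) it does not
vanish on $\pi_1^{-1}(0)$.
\end{proof}

\begin{lem}\label{nil}
Let $z,N\in\Mat$, with $N$ nilpotent. Then all the $2\times2$ minors of
$z(N^2+tN+t^2I)$ are divisible by $t^3$.
\end{lem}

\begin{proof}
We have $N^3=0$, so $(tI-N)(N^2+tN+t^2I)=t^3I$. Since $\det(tI-N)=t^3$, it
follows that $N^2+tN+t^2I=\adj(tI-N)$. The identity $\adj(\adj B)=(\det B)B$ for
$3\times3$ matrices now gives
$$\adj\bigl(z(N^2+tN+t^2I)\bigr)=t^3\,(tI-N)\adj(z).\qedhere$$
\end{proof}

\begin{prop}\label{two}
The scheme $X_2$ is irreducible.
\end{prop}

\begin{proof}
We must show that the set $F=\pi_2^{-1}(0)$ lies in $X_2^\main$. Its equations
are $y^{(0)}=0$, $v^{(0)}=0$ and
$$\adj(y^{(1)})=0,\qquad \ell_i(y^{(1)})=0,\qquad
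\ell_i(y^{(2)})=\bigl(v_i^{(1)}\bigr)^2\qquad(i=1,\ldots,5).$$
The first two conditions say that $y^{(1)}\in S\cap L=\{0\}$. The vectors
$v^{(1)}$ and $v^{(2)}$ are arbitrary, and they determine $y^{(2)}$ modulo $L$.
So $F\simeq\A^{14}$. By (G2), the open subset $F'\subset F$ where
$\det y^{(2)}\neq0$ is nonempty, hence dense.

Let $\Omega$ be the open subset of $A_2\simeq\A^{27}$ where
$\det y^{(2)}\neq0$. On $\Omega$ the entries of $N=(y^{(2)})^{-1}y^{(1)}$ are
regular functions. Let $\Gamma\subset\Omega$ be the closed subset defined by the
twelve equations
$$y^{(0)}=y^{(2)}N^2,\qquad \tr N=\tr N^2=\tr N^3=0.$$
At a point of $\Gamma$ the matrix $N$ is nilpotent and
$y(t)=y^{(2)}(N^2+tN+t^2I)$. By Lemma \ref{nil}, $\Gamma\subset X_2$. Moreover
$F'\subset\Gamma$, because $y^{(0)}=N=0$ on $F'$.

Let $\Gamma'$ be an irreducible component of $\Gamma$ containing $F'$. By
Krull's theorem
$$\dim\Gamma'\geq27-12=15>\dim F.$$
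Hence $\Gamma'\setminus F$ is dense in $\Gamma'$. It lies in $(X_\reg)_2$, since
the origin is the only singular point of $X$. We conclude that
$F'\subset\Gamma'\subset X_2^\main$, and so $F\subset X_2^\main$.
\end{proof}

\begin{theo}\label{ex}
There is a Gorenstein variety $X\subset\A^9$ of dimension $5$, with an isolated
rational singularity, such that for $m\geq1$ the jet scheme $X_m$ is irreducible
if and only if $m=2$.
\end{theo}

\begin{proof}
By Lemma \ref{X} and Propositions \ref{one} and \ref{two}, only the orders
$m\geq3$ remain. Consider the $3$-jets of $A$ with $v(t)\equiv0\bmod t$ and
$y(t)\equiv0\bmod t^2$. They lie in $X_3$, because the minors of $y(t)$ are
divisible by $t^4$. The vectors $v^{(1)},v^{(2)},v^{(3)}$ are arbitrary, and they
determine $y^{(2)},y^{(3)}$ modulo $L$. Thus
$$\dim\pi_3^{-1}(0)\geq15+8>20=4\dim X.$$
By Proposition \ref{dim}, $X_m$ is reducible for every $m\geq3$.
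\end{proof}

Taking products with affine spaces gives varieties with the same pattern of
irreducible jet schemes in every dimension at least five.

\section{Integral jet schemes}

We return to an arbitrary variety $X$ of dimension $d$, with the notation of
Section 2.

\begin{prop}\label{flat}
Assume that $X$ is affine and that $X_n$ is integral, and let $a+b+1=n$. Then
$X_a$, $X_b$ and $\cX^{a,b}$ are integral. In particular $\cX^{a,b}\to\A^1$ is a
flat family with special fiber $X_n$ and all other fibers isomorphic to
$X_a\times X_b$.
\end{prop}

\begin{proof}
Let $\cX'\subset\cX$ be the closure of $X_a^\main\times X_b^\main\times\CC^*$,
with its reduced structure. It is a variety dominating $\A^1$. Let
$K\subset\cO(\cX)$ be its ideal.

The open set $\cX^\circ$ is smooth over $\A^1$, so
$\cX^\circ\setminus\cX_0=(X_\reg)_a\times(X_\reg)_b\times\CC^*$ is dense in it.
Hence $\cX^\circ\subset\cX'$, and the special fiber of $\cX'$ is a closed
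subscheme of $X_n$ containing all the points of $(X_\reg)_n$. As $X_n$ is
integral, this subscheme is $X_n$. In other words
$K\subset\varepsilon\,\cO(\cX)$. Since $K$ is prime and $\varepsilon\notin K$,
we get $K=\varepsilon K$. By Nakayama's lemma,
\begin{equation}\label{disj}
\Supp K\cap\cX_0=\emptyset,
\end{equation}
where $\Supp K$ is the support of $K$ as a module.

Let $W\subset X_a$ be the support of the ideal of $X_a^\main$ in $X_a$, again as
a module. It is closed and $\CC^*$-stable. The projection of \eqref{prod} to
$X_a$ is flat, so the closed set $\Supp K$ contains $W\times X_b\times\CC^*$. By
Lemma \ref{meet} and \eqref{disj}, $W$ is empty. Thus $X_a=X_a^\main$ as
schemes, and likewise $X_b=X_b^\main$. So $K$ vanishes outside $\cX_0$, and
$K=0$ by \eqref{disj}.
\end{proof}

\begin{prop}\label{sing}
Let $\gamma\in X_n^\main$ be a smooth point of the scheme $X_n$. Then
$\pi_n(\gamma)$ is a smooth point of $X$. In particular, if $X_n$ is
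irreducible, then $\Sing X_n=\pi_n^{-1}(\Sing X)$.
\end{prop}

\begin{proof}
We may assume that $X\subset\A^e$ is affine, with ideal $(f_1,\ldots,f_r)$. Put
$k=n+1$ and $H=H(t^k-\varepsilon)$. The special fiber of $H$ is $X_n$. Let
$B=\cO_{H,\gamma}$.

The closure of $H^\circ$ has pure dimension $kd+1$ and contains $X_n^\main$, so
$\dim B\geq kd+1$. By hypothesis $B/(\varepsilon)$ is regular of dimension $kd$.
Therefore $B$ is regular of dimension $kd+1$, and $\varepsilon$ belongs to a
regular system of parameters. It follows that $H\to\A^1$ is smooth at $\gamma$,
of relative dimension $kd$. It also follows that
$$C=B[t]/(t^k-\varepsilon)$$
is a regular local ring, free of rank $k$ over $B$.

Let $x(t)\in C^e$ be the universal tuple, and consider
$$J=\Bigl(\frac{\partial f_i}{\partial x_j}(x(t))\Bigr):C^e\longrightarrow C^r.$$
Viewed as a map $B^{ke}\to B^{kr}$, this is the Jacobian matrix of the equations
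of $H$ with respect to the coefficients of $x(t)$. The cokernel of its transpose
is $\Omega_{H/\A^1,\gamma}$, which is free of rank $kd$. So in suitable bases
over $B$ the matrix consists of an identity block of size $k(e-d)$ and of zeros.
Hence $Q=\operatorname{coker}J$ is free over $B$, of rank $k(r-e+d)$.

A regular system of parameters of $B$ is a system of parameters of $C$, so the
$C$-module $Q$ is zero or maximal Cohen--Macaulay. As $C$ is regular, $Q$ is
free over $C$, necessarily of rank $r-e+d$. Reducing modulo the maximal ideal of
$C$, we find that the Jacobian matrix of $f_1,\ldots,f_r$ at $\pi_n(\gamma)$ has
rank $e-d$.
\end{proof}

\begin{lem}\label{class}
Assume that $X$ and $X_m$ are normal. Then pullback over $X_\reg$ induces an
isomorphism $\Cl(X)\simeq\Cl(X_m)$. It identifies the Cartier classes on the two
sides and sends $(m+1)K_X$ to $K_{X_m}$.
\end{lem}

\begin{proof}
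The scheme $X_m$ is normal and connected, hence integral. By Proposition
\ref{sing} its smooth locus is $(X_\reg)_m$, which is a locally trivial
fibration in affine spaces over $X_\reg$. So
$$\Cl(X_m)=\Pic((X_\reg)_m)\simeq\Pic(X_\reg)=\Cl(X).$$
If a line bundle $M$ on $X_\reg$ extends to a line bundle on $X$, then
$\pi_m^*M$ extends to $X_m$. The converse follows by pulling back along
$\sigma_m$. The last assertion is \eqref{omega}.
\end{proof}

\begin{lem}\label{qgor}
Assume that $X$ is affine, normal and $\QQ$-Gorenstein, and that $X_a$, $X_b$
and $X_n$ are normal, where $a+b+1=n$. Then $\cX^{a,b}$ is normal and
$\QQ$-Gorenstein.
\end{lem}

\begin{proof}
By Proposition \ref{flat}, $\cX$ is a variety, flat over $\A^1$ with normal
fibers. So it is normal. Since $\cX_0$ is a principal prime divisor, the
restriction $\Cl(\cX)\to\Cl(\cX\setminus\cX_0)$ is an isomorphism.

Choose $h>0$ such that $M=\cO_X(hK_X)$ is invertible. Let $g_0,g_1:\cX\to X$ be
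the morphisms sending $(\varepsilon,x(t))$ to $x(0)$ and to $x(\varepsilon)$. By
\eqref{prod} and Lemma \ref{class}, the class of $hK_\cX$ agrees on
$\cX\setminus\cX_0$ with that of the line bundle
$g_0^*M^{\otimes(a+1)}\otimes g_1^*M^{\otimes(b+1)}$. So the two classes agree
on $\cX$.
\end{proof}

We will use the following known facts. Let $V\to\A^1$ be a flat morphism from a
variety, with integral fiber $V_0$ over the origin.
\begin{enumerate}
\item[(D1)] If $V_0$ is normal, Cohen--Macaulay, Gorenstein or locally a
complete intersection, then so is $V$ in a neighborhood of $V_0$. The same holds
for rational singularities \cite{El}, Du Bois singularities \cite{KS}, canonical
singularities \cite{Ka2} and terminal singularities
\cite[Chapter VI, \S5]{Na}.
\item[(D2)] If $V$ is normal and $\QQ$-Gorenstein and $V_0$ is log terminal
(resp.\ log canonical), then so is $V$ in a neighborhood of $V_0$. This is
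inversion of adjunction, \cite[Theorem 5.50]{KM} (resp.\ \cite{Kk}).
\end{enumerate}
Here and below, all the conditions in part (3) of the theorem include normality.

\begin{theo}\label{descent}
Let $X$ be a complex variety and let $0\leq m<n$.
\begin{enumerate}
\item[(1)] If $X_n$ is integral, then so is $X_m$.
\item[(2)] If $X_n$ is irreducible and is Cohen--Macaulay, Gorenstein, locally a
complete intersection or Du Bois, then $X_m$ is irreducible and has the same
property.
\item[(3)] If $X_n$ is normal, locally factorial, $\QQ$-factorial or
$\QQ$-Gorenstein, or has rational, terminal, canonical, log terminal or log
canonical singularities, then $X_m$ has the same property.
\end{enumerate}
\end{theo}

\begin{proof}
The open sets $U_m$, for $U\subset X$ nonempty open and affine, cover $X_m$ and
meet pairwise. So we may assume that $X$ is affine. Part (1) then follows from
Proposition \ref{flat}, with $a=m$ and $b=n-m-1$. We keep these values of $a$
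and $b$.

In (2), the scheme $X_n$ is irreducible and generically smooth, and it has no
embedded points. In (3), it is normal and connected. So in both cases it is
integral, and Proposition \ref{flat} applies.

Let $P$ be one of the properties in (D1) or (D2). We claim that
\begin{center}
$(*)$\quad if $\cX$ has $P$ in a neighborhood of $\cX_0$, then $X_m$ has $P$.
\end{center}
Let $W\subset X_m$ be the locus where $P$ fails. It is closed, and it is stable
under all automorphisms of $X_m$, in particular under $\CC^*$. The property $P$
is unchanged by taking the product with a smooth variety. So by \eqref{prod} it
fails for $\cX$ at every point of $W\times(X_\reg)_b\times\CC^*$. If $W$ were
nonempty, this set would meet every neighborhood of $\cX_0$, by Lemma
\ref{meet}. This proves $(*)$.

Together with (D1), the claim proves (2). It also proves (3) for normality and
for rational, canonical and terminal singularities.

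Suppose now that $X_n$ is normal. We have just shown that $X_j$ is normal for
$0\leq j\leq n$. By Lemma \ref{class}, each of these schemes is locally
factorial, $\QQ$-factorial or $\QQ$-Gorenstein if and only if $X$ is. This
settles those three properties.

Finally, if $X_n$ is log terminal or log canonical, then $X$ is
$\QQ$-Gorenstein by the previous step. By Lemma \ref{qgor}, $\cX$ is normal and
$\QQ$-Gorenstein. We conclude by (D2) and $(*)$.
\end{proof}

\begin{rem}
For the fivefold of Theorem \ref{ex}, part (1) shows that $X_2$ is not reduced.
As it is generically smooth, it has an embedded component over the origin. For a
local complete intersection an irreducible jet scheme is always reduced
\cite[Proposition 1.5]{Mu}, so part (1) contains Musta\c{t}\u{a}'s monotonicity
statement for irreducibility.
\end{rem}

\begin{cor}\label{lci}
Let $X$ be a variety which is locally a complete intersection. Then
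$\Sing X_n=\pi_n^{-1}(\Sing X)$ for every $n$. If $X_n$ is reduced, then $X_m$
is integral for all $m\leq n$.
\end{cor}

\begin{proof}
We show that an irreducible component $W\neq X_n^\main$ contains no smooth point
of $X_n$. The first assertion then follows from Proposition \ref{sing}, and the
second from Theorem \ref{descent} (1).

Let $Z=\overline{\pi_n(W)}\subset\Sing X$, with its reduced structure. If $W$
contains a smooth point of $X_n$, then it contains one, $\gamma$, such that
$p=\pi_n(\gamma)$ is a smooth point of $Z$. Near $\gamma$ the morphism $\pi_n$
factors through $Z$, so its differential at $\gamma$ has rank at most
$\dim Z<d$.

Near $p$, define $X$ in $\A^e$ by $e-d$ equations, with Jacobian matrix $J$. Then
$$T_\gamma X_n=\{\xi\in(\CC[t]/(t^{n+1}))^e\ ;\ J(\gamma)\,\xi=0\},$$
and the differential of $\pi_n$ is $\xi\mapsto\xi(0)$. Lift $J(\gamma)$ to an
$(e-d)\times e$ matrix over $\CC[[t]]$. Its kernel is a direct summand of
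$\CC[[t]]^e$ of rank at least $d$. So the differential has rank at least $d$, a
contradiction.
\end{proof}

Proposition \ref{dim} also gives one implication of Musta\c{t}\u{a}'s theorem
for arbitrary varieties, from any infinite set of orders. The passage from
dimension bounds at all orders to rational singularities is known; compare
\cite{dFD} and \cite{EIM}.

\begin{cor}\label{rat}
If $X_n$ is irreducible for infinitely many $n$, then the variety $X$ has
rational singularities.
\end{cor}

\begin{proof}
We may assume that $X\subset\A^e$ is closed of codimension $c\geq1$. By
Proposition \ref{dim}, for every $m$ the main component is the only component of
$X_m$ of dimension at least $(m+1)d$.

Take a log resolution of the ideal of $X$ as in \cite[Section 3]{Mu}. Write
$\sum a_iE_i$ for the inverse image of $X$ and $\sum b_iE_i$ for the relative
canonical divisor, where $E_1$ is the only component dominating $X$, $a_1=1$ and
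$b_1=c-1$. By \cite[Theorem 3.2]{Mu}, the above property of the $X_m$ is
equivalent to $b_i\geq ca_i$ for all $i\geq2$.

Let $D_1,\ldots,D_{c+1}$ be the divisors of general linear combinations of
generators of the ideal of $X$, and let $\Delta=\frac{c}{c+1}\sum D_j$. The
inequalities show that $(\A^e,\Delta)$ is log canonical and that $X$ is its only
log canonical center. A minimal log canonical center has rational singularities
\cite{Ka1}, \cite[Theorem 7.2]{FG}.
\end{proof}

\begin{rem}
Two questions are not settled here. We do not know whether reducedness alone
passes from $X_n$ to $X_m$ when $X$ is not locally a complete intersection. Nor
do we know whether, for some $m\geq2$, there is a variety with $X_{m+1}$
irreducible and $X_m$ reducible.

If an embedded point is allowed in the base, the second question has an easy
answer for every $m\geq2$. The hypersurface $V$ defined by
$f=x^m+y_1^{m+2}+\cdots+y_{m+2}^{m+2}$ has rational singularities, so its jet
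schemes are irreducible. Let $Y$ be defined by $(xf,y_1f,\ldots,y_{m+2}f)$. It
agrees with $V$ outside the origin. The jet $x=t$, $y=0$ lies in $Y_m$ but not
in $V_m$, so $Y_m$ is reducible. For an $(m+1)$-jet of $Y$ at the origin, the
equation $xf=0$ forces $x$ to have order at least two, and then
$f\equiv0\bmod t^{m+2}$. So $Y_{m+1}=V_{m+1}$ as sets, and $Y_{m+1}$ is
irreducible.
\end{rem}

\end{document}
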